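# Long range scattering for Hartree type equations in low dimensions: Sobolev spaces and the critical Gevrey exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the modified wave operators for Hartree type equations with potential $\kappa t^{\mu-\gamma}|x|^{-\mu}$, $0<\gamma\le1$, and for the limiting cubic Schrödinger equations. The dimension $n$ and the size of the data are arbitrary. For $\lambda=\mu-n+2>0$, Ginibre and Velo constructed these operators in Gevrey spaces of exponent $\nu\ge\lambda/2$. We show that Sobolev spaces suffice if the interaction is repulsive or if $\lambda\le2\gamma$. In the remaining case Gevrey regularity is needed, and the critical exponent is $\nu_*=(\lambda-2\gamma)/(2-\gamma)$. The wave operators exist for $\nu>\nu_*$, while for $\nu<\nu_*$ a generic asymptotic state has no solution in the same Gevrey class. For $\nu=\nu_*$ both situations occur, depending on the radius.

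*AMS Classification:* Primary 35P25. Secondary 35B40, 35Q55, 35R25.

*Key words:* Long range scattering, modified wave operators, Hartree equation, Gevrey spaces, modulational instability.

## 1. Introduction

This paper is concerned with the regularity that an asymptotic state must have in order to generate a solution of

$$i\partial_tu+\tfrac12\Delta u=\kappa\,t^{\mu-\gamma}\big(|\nabla|^{\mu-n}|u|^2\big)u \tag{1.1}$$

in $\mathbb R^n$, where $n\ge1$, $0<\gamma\le1$ and $0<\mu\le n$. After rescaling $u$, either $\kappa=1$ (repulsive case) or $\kappa=-1$ (attractive case). For $\mu=\gamma<n$, (1.1) is the Hartree equation with potential proportional to $\kappa|x|^{-\gamma}$. For $\mu=n$, it is a cubic Schrödinger equation. We set

$$\sigma=n-\mu,\qquad \lambda=2-\sigma,\qquad \nu_*=\frac{\lambda-2\gamma}{2-\gamma}. \tag{1.2}$$

Since $\gamma\le1$, the free evolution has to be corrected by a phase. For data of arbitrary size, Ginibre and Velo constructed the resulting modified wave operators in Sobolev spaces when $\lambda\le0$ [2], which requires $n\ge3$. In [3] they treated $\lambda>0$, assuming that $\exp(\rho|x|^\nu)u_+\in L^2$, up to a power weight, for some $\nu\ge\lambda/2$. This is a Gevrey condition on $\widehat u_+$. Gevrey spaces had been used before for the small data Cauchy problem by Hayashi, Kato and Naumkin [6].

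Later work removed the Gevrey condition in some cases. For the Hartree equation in dimension at least two, Nakanishi [12] and Ginibre and Velo [4] obtained Sobolev results without loss of regularity, for $\gamma>1/2$ and for $1/3<\gamma<1/2$. The case $n=\mu=\gamma=1$ was treated by Kawamoto and Mizutani [7] for $\kappa=1$, and by Shen and Wu [14] for both signs. For subcritical power nonlinearities, [13] deals with small nonvanishing analytic data. The paper [8] deals with large Sobolev data for a range of repulsive powers in dimension one, and raises the question of the one dimensional Hartree equation. We know of no earlier result showing that Gevrey regularity is ever necessary.

Here we treat the whole range $\lambda>0$. The main results are Propositions 8.1 and 8.2, which say the following.

1. If $\kappa=1$ or $\lambda\le2\gamma$, the modified wave operator exists for all $\widehat u_+\in H^{k+m}$, with solutions of regularity $H^k$, for all large $k$. The loss $m$ depends only on $n$ and $\gamma$.
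2. If $\kappa=-1$ and $\lambda>2\gamma$, it exists in the Gevrey spaces of every exponent $\nu>\nu_*$. Note that $\nu_*<\lambda/2$.
3. In the same case, let $0<\nu<\nu_*$. The states in a Gevrey space of exponent $\nu$ that have a solution of exponent $\nu$, with any radius, form a meagre set. Statement 1 also fails, for any fixed loss $m$.
4. For $\nu=\nu_*>0$, the transition occurs at a radius of order $\|\widehat u_+\|_\infty^{2/(2-\gamma)}$.

For the standard examples this gives the following conditions.

| Equation | Condition in [3] | $\kappa=1$ | $\kappa=-1$ |
|---|---|---|---|
| Hartree, $n=2$ | $\nu\ge\gamma/2$ | Sobolev | Sobolev |
| Hartree, $n=1$, $\gamma<1$ | $\nu\ge(1+\gamma)/2$ | Sobolev | $\nu_*=\frac{1-\gamma}{2-\gamma}$ |
| Cubic, $\gamma<1$ | $\nu=1$ | Sobolev | $\nu_*=\frac{2-2\gamma}{2-\gamma}$ |
| Cubic, $\gamma=1$ | $\nu=1$ | Sobolev | Sobolev |

In the cases covered by [4, 7, 12, 14], those papers need fewer derivatives than we do.

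Several ingredients come from earlier work. The asymptotic phase is that of [2, 3], and a time dependent Gevrey radius is used in [3, 6]. Approximate solutions of high order are used in [9]. In the repulsive case, our energy for the linearized equation is a nonlocal, higher order form of that of [7, 8], and is related to Grenier's symmetrization [5]. A corrected energy at high frequencies for the attractive sign appears in [14]. The negative result is an instability of Hadamard type, as in [10, 11], and its proof uses a convexity argument in the spirit of Agmon and Nirenberg [1].

Section 2 explains the value of $\nu_*$. Section 3 introduces the function spaces, and Section 4 the phase and the approximate solutions. Sections 5 and 6 contain the existence theory, and Section 7 the instability estimate. In Section 8 we return to $u$.

We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\Lambda=\langle\nabla\rangle$ and $G=|\nabla|^{-\sigma}$. The norm and scalar product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. A function of $\xi$ is identified with the corresponding Fourier multiplier. Throughout, $0\le\sigma<\min(2,n)$, so that $\nu_*<1$. The letters $m$ and $k_0$ denote sufficiently large integers depending only on $n$ and $\gamma$. They are increased finitely many times, always with $k_0>m$.

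## 2. Heuristics

Let $M(t)=\exp(i|x|^2/2t)$ and $(D(t)f)(x)=(it)^{-n/2}f(x/t)$. The substitution

$$u(t)=M(t)D(t)\,\overline{v(1/t)} \tag{2.1}$$

turns (1.1) into

$$i\partial_tv+\tfrac12\Delta v=\kappa c\,(G|v|^2)v,\qquad c=c(t)=t^{\gamma-2}. \tag{2.2}$$

Until Section 8, $t\in(0,1]$ is the time variable of (2.2). We look for $v=e^{i\phi}w$, where $\phi$ is explicit and $w(t)\to w_+=\overline{\widehat u_+}$ as $t\to0$.

The rest of this section is only motivation. Near a constant amplitude $A$, a small perturbation $q$ of the density $|v|^2$ satisfies

$$\partial_t^2\widehat q+\big(\kappa cA^2|\xi|^\lambda+\tfrac14|\xi|^4\big)\widehat q=0 .$$

For $\kappa=1$ all modes oscillate. For $\kappa=-1$ the mode $\xi$ grows at a rate of order $Ac^{1/2}|\xi|^{\lambda/2}$, which is the source of the condition $\nu\ge\lambda/2$ in [3]. However, dispersion stops the growth at a time $t_\xi$ given by $c(t_\xi)A^2\sim|\xi|^{4-\lambda}$. The logarithm of the total amplification is therefore of order

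$$A|\xi|^{\lambda/2}t_\xi^{\gamma/2}\sim A^{2/(2-\gamma)}|\xi|^{\nu_*}.$$

To prove existence we use a Fourier weight that decreases only while the mode is unstable. To prove nonexistence we show that this amplification takes place in the difference of two exact solutions.

## 3. Function spaces and preliminary estimates

Let $0\le\nu<1$, $\rho>0$ and $e_k(\xi)=\langle\xi\rangle^k\exp(\rho\langle\xi\rangle^\nu)$. We define the spaces $K^k$, $Y^k$, $Z^k$ by the respective norms

$$|f|_k=\|e_k\widehat f\|,\qquad [f]_k=\|e_k\widehat f\|_{L^1},\qquad |f|_k+\||\xi|^{-\sigma}\widehat f\|_{L^1(|\xi|\le1)} .$$

When necessary we write $K^k_\rho$ or $K^k_{\rho,\nu}$. For $\nu=0$, $K^k$ is the Sobolev space $H^k$. For $\nu>0$, it is the Gevrey space of [3].

For $k\ge0$ we have $e_k(\xi+\eta)\le Ce_k(\xi)e_k(\eta)$. Moreover $|\xi|^{-\sigma}$ is locally integrable and $|\xi|^{1-\sigma}$ is locally square integrable. The Young and Schwarz inequalities then give the continuous inclusions

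$$\begin{gathered}Y^k\cdot Y^k\subset Y^k,\qquad Y^k\cdot K^k\subset K^k,\qquad K^{k+n}\subset Y^k,\\ K^{k+n}\cdot K^{k+n}\subset Z^k,\qquad \nabla K^{k+1}\subset Z^k,\qquad GZ^{k+n}\subset Y^k.\end{gathered} \tag{3.1}$$

We call a positive, even, locally Lipschitz function $F$ *admissible* if, for some constant $C_F$,

$$|\nabla\log F(\xi)|\le C_F\langle\xi\rangle^{\nu-1},\qquad F(\xi+\eta)\le C_FF(\xi)e_{k+4}(\eta).$$

**Lemma 3.1.** *Let $F$ be admissible and $|s|\le4$. Then*

$$\|(FVF^{-1}-V)f\|_{H^s}\le C[V]_{k+10}\|f\|_{H^{s+\nu-1}},$$

*where $C$ depends on $F$ only through $C_F$.*

**Proof.** Integrating $\nabla F$ along the segment from $\eta$ to $\xi$ gives
$$|F(\xi)/F(\eta)-1|\le C\langle\eta\rangle^{\nu-1}e_{k+6}(\xi-\eta).$$
We conclude by $\langle\xi\rangle^s\le C\langle\eta\rangle^s\langle\xi-\eta\rangle^4$ and Young's inequality. ∎

**Lemma 3.2.** *Let $|s|\le2$. Assume that $|\xi||\Pi(\xi)|\le C$ for $|\xi|\le1$, and that $|\Pi|+|\xi||\nabla\Pi|\le C|\xi|^s$ for $|\xi|\ge1$. Then, for any vector field $S$,*

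$$\|\Pi\,\nabla\cdot(Sf)-S\cdot\nabla\Pi f\|\le C\|\langle\xi\rangle^5\widehat S\|_{L^1}\|f\|_{H^s}.$$

**Proof.** Up to a constant, the kernel in Fourier variables is $(\xi\Pi(\xi)-\eta\Pi(\eta))\cdot\widehat S(\xi-\eta)$. The first factor is bounded by $C\langle\eta\rangle^s\langle\xi-\eta\rangle^5$. If $|\eta|\ge2$ and $|\xi-\eta|\le|\eta|/2$, this follows from the mean value theorem. Otherwise it follows from $\langle\xi\rangle+\langle\eta\rangle\le C\langle\xi-\eta\rangle$. ∎

## 4. The asymptotic phase and approximate solutions

Let $p\ge0$ be the integer with $(p+1)\gamma\le1<(p+2)\gamma$. We fix $\beta$, depending only on $\gamma$, such that

$$3\gamma/4\le\beta<\gamma,\qquad \delta:=(p+2)\beta-1>0 .$$

Then $\delta<\beta$.

Let $w_+\in K^k$ with $k\ge k_0$. In this section, "$f=O(t^a)$ in $K$" means that $|f(t)|_{k-m}\le Ct^a$, with $C$ uniform for $w_+$ in bounded sets of $K^k$. We use the same convention for $Y$ and $Z$. Each use of (3.1) costs finitely many derivatives and leaves $\rho$ unchanged. The number of steps will depend only on $\gamma$.

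Set $P_0=|w_+|^2$ and define successively, for $0\le l\le p$,

$$\begin{aligned}\partial_t\varphi_l&=-\tfrac12\sum_{i+j=l-1}\nabla\varphi_i\cdot\nabla\varphi_j-\kappa cGP_l,&\varphi_l(1)&=0,\\ \partial_tP_{l+1}&=-\sum_{i+j=l}\nabla\cdot(P_i\nabla\varphi_j),&P_{l+1}(0)&=0.\end{aligned} \tag{4.1}$$

Let $\phi=\sum_{l\le p}\varphi_l$, $S=\nabla\phi$ and $P=\sum_{l\le p+1}P_l$. These functions are real and depend only on $|w_+|^2$. After inversion of time, $\phi$ is the phase $\phi_p$ of [3].

**Lemma 4.1.** *We have $\phi=O(t^{\beta-1})$ in $Y$ and $P-|w_+|^2=O(t^\beta)$ in $Z$. Moreover*

$$\begin{aligned}U_0&:=\partial_t\phi+\tfrac12|S|^2+\kappa cGP=O(t^{\delta-1})&&\text{in }Y,\\ R_0&:=\partial_tP+\nabla\cdot(SP)=O(t^\delta)&&\text{in }Z.\end{aligned}$$

**Proof.** Since $c\le t^{\beta-2}$ and $(p+1)\beta<1$, induction gives $P_l=O(t^{l\beta})$ in $Z$ and $\varphi_l=O(t^{(l+1)\beta-1})$ in $Y$. The terms left in $U_0$ are $\kappa cGP_{p+1}$ and $\frac12\nabla\varphi_i\cdot\nabla\varphi_j$ with $i+j\ge p$. Those left in $R_0$ are $\nabla\cdot(P_i\nabla\varphi_j)$ with $i+j\ge p+1$. ∎

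Let $\mathcal T=S\cdot\nabla+\frac12\nabla\cdot S$, which is antisymmetric. For $w=e^{-i\phi}v$, equation (2.2) becomes the auxiliary equation

$$\partial_tw+\mathcal Tw-\tfrac i2\Delta w=-iVw,\qquad V=U_0+\kappa cG(|w|^2-P). \tag{4.2}$$

With $J(w)=\operatorname{Im}\bar w\nabla w$, it implies

$$\partial_t|w|^2+\nabla\cdot(S|w|^2)+\nabla\cdot J(w)=0. \tag{4.3}$$

**Definition 4.1.** A *solution of class $K^k$ with state $w_+$* is a solution $w\in L^\infty((0,T];K^k)\cap C((0,T];L^2)$ of (4.2), for some $0<T\le1$, such that $w(t)\to w_+$ in $L^2$ as $t\to0$.

In the next lemma, constants that concern such a solution also depend on its bound in $K^k$.

**Lemma 4.2.** (1) *A solution of class $K^k$ satisfies $|w|^2-P=O(t)$ in $Z$, $V=O(t^{\delta-1})$ in $Y$, and $\partial_tw=O(t^{\delta-1})$ in $K$.*

(2) *For each $w_+\in K^k$ there is a function $W$, with $W-w_+=O(t^\delta)$ in $K$, such that*

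$$\begin{aligned}U&:=U_0+\kappa cG(|W|^2-P)=O(t^{\delta-1})&&\text{in }Y,\\ R_1&:=\partial_tW+\mathcal TW-\tfrac i2\Delta W+iUW=O(t^5)&&\text{in }K.\end{aligned}$$

(3) *Every solution of class $K^k$ with state $w_+$ satisfies $w-W=O(t^7)$ in $K$.*

**Proof.** We shall use the following fact twice. Let $b\ge0$, and suppose that $f=O(1)$ in $Z$ and $f(0)=0$. Then

$$\partial_tf+\nabla\cdot(Sf)=O(t^b)\ \text{ in }Z\quad\Longrightarrow\quad f=O(t^{b+1})\ \text{ in }Z. \tag{4.4}$$

Indeed, one integration improves a bound $O(t^a)$ on $f$ to $O(t^{a+\beta})+O(t^{b+1})$, and we repeat this finitely many times.

If $w$ is a solution and $Q=|w|^2-P$, then

$$\begin{aligned}\partial_tw&=\mathcal A(w,Q):=-\mathcal Tw+\tfrac i2\Delta w-i(U_0+\kappa cGQ)w,\\ \partial_tQ&=\mathcal B(w,Q):=-\nabla\cdot(SQ)-\nabla\cdot J(w)-R_0 .\end{aligned}$$

By (4.4), $Q=O(t)$, and Part (1) follows.

Say that a pair $(w,Q)$, with $Q$ real, has order $a$ if $w=O(t^a)$ in $K$ and $Q=O(t^{a+1})$ in $Z$. Consider the map $(w,Q)\mapsto(w^*,Q^*)$ defined by

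$$w^*=w_++\int_0^t\mathcal A(w,Q),\qquad Q^*=\int_0^t\mathcal B(w^*,Q).$$

It preserves pairs of order $0$, and for them $w^*-w_+=O(t^\delta)$. If two such pairs differ by a pair of order $a$, their images differ by a pair of order $a+\delta$.

Let $(w_j,Q_j)$ be the iterates of $(w_+,0)$. Fix $j$ with $j\delta\ge7$ and set $W=w_j$. A solution is a fixed point of the map, which proves Part (3).

Comparing the iterates $j-1$ and $j$, we see that $\partial_tW-\mathcal A(W,Q_j)$ and $\partial_tQ_j-\mathcal B(W,Q_j)$ are $O(t^6)$. Hence $f=|W|^2-P-Q_j$ satisfies the assumptions of (4.4) with $b=6$, so that $f=O(t^7)$. Replacing $Q_j$ by $|W|^2-P$ in $\mathcal A$ therefore produces an error $O(t^5)$. This proves Part (2). ∎

## 5. The linearized equation

In Sections 5 and 6 we assume that

$$\kappa=1\quad\text{or}\quad\nu\ge\nu_* . \tag{5.1}$$

Let $k\ge n$ and $w_+\in K^{k+m}_\rho$, and let $A>0$ satisfy $A\ge2\|w_+\|_\infty$. Then $\|W(t)\|_\infty\le A$ for small $t$. We set

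$$\rho_0=C_*A^{2/(2-\gamma)}\ \text{ if }\kappa=-1\text{ and }\nu=\nu_*>0,\qquad\rho_0=0\ \text{ otherwise}, \tag{5.2}$$

where $C_*=C_*(\gamma,\lambda)$ is chosen in Lemma 5.1. We fix $0<\rho'<\rho-\rho_0$. Constants may depend on these parameters and on a bound for $|w_+|_{k+m}$.

The linearization of (4.2) at $W$ is

$$\mathcal Lr:=\partial_tr+\mathcal Tr-\tfrac i2\Delta r+iUr+i\kappa cWGq=f,\qquad q=2\operatorname{Re}\bar Wr. \tag{5.3}$$

We need two symbols $\theta$ and $\omega$. If $\kappa=1$, take $\theta=1$ and $\omega=0$, and ignore all statements about the weight $\omega^{1/2}$. If $\kappa=-1$, take

$$z=12Ac^{1/2}\langle\xi\rangle^{-1-\sigma/2},\qquad\theta=\vartheta(z),\qquad\omega=c^{1/2}\langle\xi\rangle^{\lambda/2}\min(1,z^2).$$

Here $\vartheta$ is smooth and nondecreasing, equal to $-1$ on $[0,1]$ and to $1$ on $[2,\infty)$. In both cases

$$\partial_t\theta\le0,\qquad0\le(\theta-\kappa)c^{1/2}\langle\xi\rangle^{\lambda/2}\le2\omega. \tag{5.4}$$

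With a constant $C_1$ to be chosen, define

$$F(t,\xi)=\langle\xi\rangle^ke^{\Theta},\qquad\Theta=(\rho-C_1t^{\gamma/2})\langle\xi\rangle^\nu-2AI,\qquad I=\int_0^t\omega .$$

We write $\|f\|_t=\|F(t)f\|$ and $\Gamma(\xi)=|\xi|^{-\sigma/2}\langle\xi\rangle^{-1}$.

**Lemma 5.1.** *Let $C_*$ be large enough. For every $C_1>0$ there is $T>0$ such that the following holds for $t\le T$, with constants independent of $t$ and $C_1$.*

(1) *$C^{-1}\|f\|_{K^k_{\rho'}}\le\|f\|_t\le\|f\|_{K^k_\rho}$.*

(2) *The weights $F$, $\langle\xi\rangle^{\nu/2}F$, $\omega^{1/2}F$ and $\omega^{1/2}$ are admissible.*

(3) *$\|f_1f_2\|_t+\|\Gamma(f_1f_2)\|_t\le C\|f_1\|_t\|f_2\|_t$, and $\|f_3G(f_1f_2)\|_t\le C\|f_1\|_t\|f_2\|_t\|f_3\|_t$.*

**Proof.** Write $\ell=\langle\xi\rangle$. We have $|\ell\partial_\ell\omega|\le4\omega$, hence $|\ell\partial_\ell I|\le4I$. For $\kappa=-1$, let $t_\ell$ be the time at which $z=1$. Then

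$$\int_0^\infty\omega=\ell^{\lambda/2}t_\ell^{\gamma/2}\int_0^\infty s^{\gamma/2-1}\min(1,s^{\gamma-2})\,ds .$$

Consequently

$$I\le C_\gamma\min\big(t^{\gamma/2}\ell^{\lambda/2},\,A^{\gamma/(2-\gamma)}\ell^{\nu_*}\big). \tag{5.5}$$

If $\nu=0$, it follows from (5.1) and (5.5) that $\Theta$ and $\ell\partial_\ell\Theta$ are bounded as long as $C_1t^{\gamma/2}\le1$.

If $\nu>0$, let $\epsilon=\min\{\nu/5,(1-\nu)/5,(\rho-\rho')/\rho\}$. For small $T$ we have

$$C_1t^{\gamma/2}\ell^\nu+2AI\le\epsilon\rho\ell^\nu .$$

For $\kappa=-1$ and $\nu>\nu_*$, this holds because (5.5) gives $\sup_\ell\ell^{-\nu}I\to0$ as $t\to0$. For $\kappa=-1$ and $\nu=\nu_*$, it holds by (5.2) if $C_*$ is large. Therefore

$$(1-\epsilon)\rho\ell^\nu\le\Theta\le\rho\ell^\nu,\qquad0\le\partial_\ell\Theta\le(1-\epsilon)\rho\ell^{\nu-1}.$$

For $|\eta|\le|\xi|$ we deduce

$$\Theta(\xi+\eta)-\Theta(\xi)\le(1-\epsilon)\rho\langle\xi\rangle^{\nu-1}\langle\eta\rangle\le\Theta(\eta).$$

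Thus $\Theta$ is subadditive.

In all cases, $F(\xi+\eta)\le C(\langle\xi\rangle^k+\langle\eta\rangle^k)e^{\Theta(\xi)+\Theta(\eta)}$. Parts (1) and (2) and the product estimate follow. The singularities of $\Gamma$ and $G$ at the origin are handled by $\|\widehat{f_1f_2}\|_\infty\le C\|f_1\|\|f_2\|$ and $\sigma<n$. ∎

**Proposition 5.1.** *One can choose $C_1$ and $T$ so that every solution $r\in C([t_0,T];K^{k+4}_\rho)$ of (5.3), with $f\in C([t_0,T];K^{k+2}_\rho)$ and $0<t_0<T$, satisfies*

$$t^{-1}\|r(t)\|_t\le C\Big(t_0^{-2}\|r(t_0)\|_{t_0}+\int_{t_0}^ts^{-2}\|f(s)\|_s\,ds\Big). \tag{5.6}$$

**Proof.** Let $\tilde r=Fr$, $\tilde q=Fq$, $\zeta=c^{1/2}\Gamma\tilde q$ and $b=\operatorname{Im}\bar W\tilde r$. For $g\in\{1,\Lambda^{\nu/2},\omega^{1/2}\}$, define

$$E_g=\|g\tilde r\|^2+\langle\theta g\zeta,g\zeta\rangle,\qquad E=E_1 .$$

*Step 1. Coercivity.* We claim that for small $T$

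$$\langle(1-\theta)g\zeta,g\zeta\rangle\le\tfrac12\|g\tilde r\|^2,\qquad\text{so that}\qquad E_g\ge\tfrac12\|g\tilde r\|^2+\|g\zeta\|^2. \tag{5.7}$$

Only $\kappa=-1$ needs proof. The support of $1-\theta$ lies in $\{z\le2\}$, where $|\xi|\to\infty$ uniformly as $t\to0$. On that set $(1-\theta)c\Gamma^2\le1/(9A^2)$. Lemma 3.1, applied to $gF$, gives

$$\|1_{z\le2}\,g\tilde q\|\le(2A+o(1))\|g\tilde r\| .$$

Since $4/9<1/2$, the claim follows.

Below, $\mathcal R$ denotes any term bounded by $Cc^{1/2}E_{\Lambda^{\nu/2}}$ with $C$ independent of $C_1$. Note that $t^{\beta-1}\le c^{1/2}$. The terms containing $\partial_tF$ contribute to $\partial_tE$ exactly

$$-\gamma C_1c^{1/2}E_{\Lambda^{\nu/2}}-4AE_{\omega^{1/2}}. \tag{5.8}$$

We leave them out of Steps 2 and 3.

*Step 2. The equation for $r$.* The operators $\mathcal T$ and $i\Delta$ are antisymmetric. By Lemma 3.1, $F\mathcal TF^{-1}-\mathcal T$ maps $H^{\nu/2}$ to $H^{-\nu/2}$ with norm $O(t^{\beta-1})$. It therefore contributes $\mathcal R$.

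Next, $cG\tilde q=c^{1/2}\Gamma\Lambda^2\zeta$. The part of this function with $|\xi|>1$ is bounded in $H^{\nu/2-1}$ by $Cc^{1/2}\|\Lambda^{\nu/2}\zeta\|$. The other part has a Fourier transform bounded in $L^1$ by $Cc^{1/2}\|\zeta\|$. We apply Lemma 3.1 to the first part, and Young's inequality with $W\in K^{k+4}$ to the second. This shows that replacing $cF(WGq)$ by $cWG\tilde q$ costs $\mathcal R$. The contribution of (5.3) to $\partial_t\|\tilde r\|^2$ is thus at most

$$-2\kappa c^{1/2}\langle\Gamma\Lambda^2\zeta,b\rangle+\mathcal R+Ct^{\delta-1}E+CE^{1/2}\|f\|_t. \tag{5.9}$$

*Step 3. The equation for $q$.* Since $U$ and $Gq$ are real,

$$\partial_tq+\nabla\cdot(Sq)+\Delta\operatorname{Im}(\bar Wr)+2\nabla\cdot\operatorname{Im}(\bar r\nabla W)=2\operatorname{Re}(\bar Wf+\bar R_1r).$$

We apply $c^{1/2}\Gamma F$ and take the scalar product with $2\theta\zeta$. We use the inequalities $\langle\xi\rangle^{-1-\sigma/2}\le\Gamma$ and $|\xi|\Gamma\le\langle\xi\rangle^{-\sigma/2}$.

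In the transport term, Lemma 3.1 allows us to replace $F(Sq)$ by $S\tilde q$, at the cost $\mathcal R$. Lemma 3.2 with $\Pi=\Gamma$ then replaces $c^{1/2}\Gamma\nabla\cdot(S\tilde q)$ by $S\cdot\nabla\zeta$, at the same cost. Lemma 3.2 with $\Pi=\theta$, which applies uniformly in $t$, and an integration by parts give $\langle\theta\zeta,S\cdot\nabla\zeta\rangle=\mathcal R$.

In the term with $\Delta$, Lemma 3.1 replaces $F\operatorname{Im}(\bar Wr)$ by $b$, at the cost $\mathcal R$. The term with $\nabla W$ and the term with $R_1$ are both $\mathcal R$.

Finally, by (5.4) and (5.7), the time derivative of $c\theta$ contributes at most

$$\frac{\gamma-2}t\langle\theta\zeta,\zeta\rangle\le\frac2t\langle(1-\theta)\zeta,\zeta\rangle\le\frac2tE .$$

The contribution to $\partial_t\langle\theta\zeta,\zeta\rangle$ is thus at most

$$2c^{1/2}\langle\theta\Gamma|\xi|^2\zeta,b\rangle+\frac2tE+\mathcal R+Cc^{1/2}E^{1/2}\|f\|_t. \tag{5.10}$$

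*Step 4. Cancellation.* The first terms of (5.9) and (5.10) add up to

$$2c^{1/2}\langle(\theta-\kappa)\Gamma|\xi|^2\zeta,b\rangle-2\kappa c^{1/2}\langle\zeta,\Gamma b\rangle .$$

The last term is $\mathcal R$, since $\|\Gamma b\|\le C(\|b\|_{L^1}+\|b\|)\le C\|\tilde r\|$. The first term vanishes if $\kappa=1$. If $\kappa=-1$, it is at most $4\|\omega^{1/2}\zeta\|\|\omega^{1/2}b\|$ by (5.4). Lemma 3.1 for the weight $\omega^{1/2}$, together with $\omega\le c^{1/2}\langle\xi\rangle$, gives

$$\|\omega^{1/2}b\|\le A\|\omega^{1/2}\tilde r\|+Cc^{1/4}\|\Lambda^{\nu/2}\tilde r\| .$$

The first term is therefore at most

$$2A\|\omega^{1/2}\tilde r\|^2+3A\|\omega^{1/2}\zeta\|^2+\mathcal R\le4AE_{\omega^{1/2}}+\mathcal R .$$

We now choose $C_1$ so that (5.8) absorbs this term and all the terms $\mathcal R$, and then we choose $T$. We obtain

$$\partial_tE\le\big(2t^{-1}+Ct^{\delta-1}\big)E+Ct^{-1}E^{1/2}\|f\|_t .$$

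Since $\frac12\|r\|_t^2\le E\le Ct^{-2}\|r\|_t^2$, Gronwall's inequality gives (5.6). ∎

## 6. Cauchy problem at time zero for the auxiliary equation

**Proposition 6.1.** *Assume (5.1). Let $k\ge k_0$, $w_+\in K^{k+m}_\rho$ and $\rho_0<\rho'<\rho-\rho_0$. Then (4.2) has a solution of class $K^k_{\rho'}$ with state $w_+$ on some interval $(0,T]$, and*

$$\|w(t)-w_+\|_{K^k_{\rho'}}\le Ct^\delta .$$

*The constants $T$ and $C$ depend on $w_+$ only through $A$ and a bound for $|w_+|_{k+m}$. Two solutions of class $K^k_{\rho'}$ with the same state coincide on their common interval.*

**Proof.** For $w=W+r$, equation (4.2) reads

$$\mathcal Lr=-R_1+\mathcal N(r),\qquad\mathcal N(r)=-i\kappa c\big\{(W+r)G|r|^2+2rG\operatorname{Re}\bar Wr\big\}.$$

We first invert $\mathcal L$. Let $f\in C((0,T];K^{k+4}_\rho)$ vanish near $t=0$. By (3.1), multiplication by $e^{\pm i\phi(t)}$ is bounded on $K_\rho^{k+4}$. For the unknown $e^{i\phi}r$, equation (5.3) is a Schrödinger equation with a bounded real linear perturbation that is continuous in $t>0$. Hence it has a solution in $C((0,T];K_\rho^{k+4})$ vanishing near $0$.

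By (5.6) and density, this solution operator extends to all $f$ for which the integral below is finite, and

$$\|\mathcal L^{-1}f(t)\|_t\le Ct\int_0^ts^{-2}\|f(s)\|_s\,ds .$$

The function $\mathcal L^{-1}f$ solves (5.3) and is continuous with values in $K^k_{\rho'}$.

If $\|r\|_t\le t^3$ and $\|r'\|_t\le t^3$, Lemma 5.1 gives

$$\|\mathcal N(r)\|_t\le Ct^4,\qquad\|\mathcal N(r)-\mathcal N(r')\|_t\le Ct\|r-r'\|_t. \tag{6.1}$$

So $r\mapsto\mathcal L^{-1}(\mathcal N(r)-R_1)$ is a contraction of the ball $\sup_t t^{-3}\|r\|_t\le1$, for small $T$. This proves existence and the estimate.

For uniqueness, we apply Sections 4 and 5 with $\rho'$ in place of $\rho$, and with the exponent $n$ in the weight $F$. This is possible because $\rho'>\rho_0$ and $k\ge k_0$. By Lemma 4.2(3), two solutions have the form $W+r$ and $W+r'$ with $r,r'=O(t^7)$. We apply (5.6) and (6.1) to $r-r'$ and let $t_0\to0$, obtaining

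$$t^{-1}\|r-r'\|_t\le C\int_0^ts^{-1}\|r-r'\|_s\,ds .$$

Hence $r=r'$ near $0$. Away from $0$, uniqueness for (2.2) in $H^n$ is immediate, since the nonlinearity is locally Lipschitz in that space. ∎

The next lemma does not require (5.1).

**Lemma 6.1.** *Let $k\ge k_0$. Let $w^j$ be solutions on $(0,T]$, bounded by $B$ in $K^k$, whose states converge to $w_+$ in $L^2$. Then a subsequence converges in $C([0,T];K^{k'})$, for every $k'<k$, to a solution with state $w_+$ that is bounded by $B$ in $K^k$.*

**Proof.** By Lemma 4.2(1), the $w^j$ are equicontinuous from $[0,T]$ to $L^2$. Testing (4.3) against a cutoff gives

$$\int_{|x|>2R}|w^j(t)|^2\le\int_{|x|>R}|w^j(0)|^2+C/R .$$

The theorems of Rellich and Ascoli yield a subsequence converging in $C([0,T];L^2)$. The uniform bound in $K^k$ then gives convergence in $K^{k'}$. The coefficients defined by (4.1) depend continuously on the state, so the limit solves (4.2). ∎

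## 7. Instability in the attractive case

In this section $\kappa=-1$ and $\nu_*>0$, while $0\le\nu<1$ and $\rho>0$ are arbitrary. We set $\alpha=\min(\gamma,1-\nu_*)/10$.

Let $k\ge k_0$, $a\in K^k\setminus\{0\}$ and $a_0=\|a\|_\infty$. We choose a real function $\chi$, with $\widehat\chi\in C_0^\infty$, such that

$$\int|a|^6\chi^2\ge\tfrac34a_0^2\int|a|^4\chi^2>0. \tag{7.1}$$

It suffices to concentrate $\chi$ near a point where $|a|=a_0$.

**Proposition 7.1.** *Let $B\ge1$, $0<\varepsilon\le1$, $1\le L\le N^\alpha$ and $\psi=\varepsilon\chi\cos Nx_1$. Assume that $a$ and $ae^{i\psi}$ are both states of solutions defined on $(0,1/B]$ and bounded by $B$ in $K^k$. Then, for $N\ge N_0$,*

$$\varepsilon\le(LN)^{m-k}e^{-\rho(LN)^\nu}+C\exp\big(-c_*a_0^{2/(2-\gamma)}L^{-2}N^{\nu_*}\big). \tag{7.2}$$

*Here $c_*>0$ depends only on $\gamma$. The constants $C$ and $N_0$ are independent of $\varepsilon$, $L$, $N$ and of the two solutions.*

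**Proof.** Let $R=LN$, and let $\tau$ be the first term on the right of (7.2). We may assume that $\varepsilon\ge\tau$.

*Step 1. An exact equation for the difference of the densities.* Let $w$ and $w'$ be the solutions with states $ae^{i\psi}$ and $a$, and let $V$ and $V'$ be their potentials in (4.2). The two states have the same modulus, hence the same $S$, $P$ and $U_0$. Set

$$r=w-w',\qquad q=|w|^2-|w'|^2,\qquad j=J(w)-J(w'),\qquad g=-\nabla\cdot j .$$

Then $V-V'=-cGq$, and $q=O(t)$ by Lemma 4.2(1).

Besides (4.3), equation (4.2) implies the momentum identity

$$\partial_tJ_l+\partial_i(S_iJ_l)+J_i\partial_lS_i+\partial_i\operatorname{Re}(\partial_i\bar w\,\partial_lw)-\tfrac14\partial_l\Delta|w|^2=-|w|^2\partial_lV,$$

with summation over $i$. We take its divergence and subtract the same identity for $w'$. With $\mathcal Df=\partial_tf+\nabla\cdot(Sf)$, we obtain

$$\mathcal Dq=g,\qquad\mathcal Dg=c\mathcal Mq+\Psi, \tag{7.3}$$

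where

$$\begin{aligned}\mathcal Mq&=-\nabla\cdot(|w|^2\nabla Gq)-(4c)^{-1}\Delta^2q,\\ \Psi&=\nabla\cdot\big\{2(j\cdot\nabla)S+q\nabla V'+\nabla\cdot\operatorname{Re}(\nabla\bar w\otimes\nabla w-\nabla\bar w'\otimes\nabla w')\big\}.\end{aligned}$$

We use the real scalar product $(f_1,f_2)=\langle Gf_1,f_2\rangle$, with norm $\|\cdot\|_*$, and we set $X=\|q\|_*$. The operator $\mathcal M$ is symmetric for this product, and

$$(\mathcal Mq,q)=\int|w|^2|\nabla Gq|^2-(4c)^{-1}\|\Delta q\|_*^2 .$$

Since $\|\nabla\cdot f\|_*\le\|f\|_{H^{1-\sigma/2}}$, integrating the first equation in (7.3) gives $X\le Ct$. For the same reason,

$$\|\Psi\|_*\le C\big(t^{\beta-1}\|r\|_{H^{2-\sigma/2}}+\|r\|_{H^{3-\sigma/2}}+t^{\delta-1}\|\Lambda q\|_*\big). \tag{7.4}$$

We apply Lemma 3.2 with $\Pi=|\xi|^{-\sigma/2}$, $\xi|\xi|^{-\sigma}$ and $|\xi|^{2-\sigma/2}$, and integrate by parts. This gives

$$\begin{aligned}|(\nabla\cdot(Sf_1),f_2)+(f_1,\nabla\cdot(Sf_2))|&\le Ct^{\beta-1}\|f_1\|_*\|f_2\|_*,\\ |(\mathcal Mq,\nabla\cdot(Sq))|&\le Ct^{\beta-1}\big(\|\Lambda^{\lambda/2}q\|_*^2+c^{-1}\|\Lambda^2q\|_*^2\big).\end{aligned} \tag{7.5}$$

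The difference $r$ solves

$$\partial_tr+\mathcal Tr-\tfrac i2\Delta r=-iV'r+icwGq .$$

We have $\|wGq\|_{H^{\sigma/2}}\le CX$, where the low frequencies of $Gq$ are estimated in $\widehat{L^1}$. An energy estimate, using Lemma 3.1 with $\nu=0$, therefore yields

$$\|r(t)\|_{H^{\sigma/2}}\le C\Big(\|r(0)\|_{H^{\sigma/2}}+\int_0^tcX\Big). \tag{7.6}$$

*Step 2. Initial values.* We have $g_0:=g(0)=-\nabla\cdot(|a|^2\nabla\psi)$.

Let $\Pi$ be a homogeneous symbol of degree $s\in(0,2]$, smooth away from $0$, and let $f\in H^2$. By dominated convergence, $N^{-s}e^{\mp iNx_1}\Pi(e^{\pm iNx_1}f)$ tends in $L^2$ to $\Pi(\pm1,0,\dots,0)f$. Hence, as $N\to\infty$,

$$\begin{aligned}\|g_0\|_*^2&=\tfrac12\varepsilon^2N^{4-\sigma}\Big(\int|a|^4\chi^2+o(1)\Big),\\ \int|a|^2|\nabla Gg_0|^2&=\tfrac12\varepsilon^2N^{6-2\sigma}\Big(\int|a|^6\chi^2+o(1)\Big).\end{aligned}$$

Let $h_0=a_0^2N^\lambda/4$. By (7.1), for large $N$,

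$$\int|a|^2|\nabla Gg_0|^2>2h_0\|g_0\|_*^2,\qquad\|g_0\|_*\ge C^{-1}N\varepsilon. \tag{7.7}$$

Interpolation between $L^2$ and $H^1$ gives

$$\|r(0)\|_{H^{\sigma/2}}\le C\varepsilon N^{\sigma/2}\le CN^{-\lambda}\|g_0\|_*. \tag{7.8}$$

Finally, (7.3) shows that $\partial_tg=O(t^{\beta-1})$ in the norm $\|\Lambda^2\cdot\|_*$. In that norm we therefore have

$$g=g_0+O(t^\beta),\qquad q=tg_0+O(t^{1+\beta}). \tag{7.9}$$

*Step 3. A comparison function.* Define $t_1$ by $R^4t_1^{2-\gamma}=\gamma h_0/8$. Then $R^4\le ch_0$ on $(0,t_1]$, and $t_1\le CN^{\nu_*-2}$. Set

$$\Xi(t)=L^2(t^{\beta-1}+R).$$

By the choice of $\alpha$, uniformly in $L$,

$$L^4t_1^{\gamma/2}+\int_0^{t_1}\Xi\to0\quad\text{as }N\to\infty. \tag{7.10}$$

Let $h(t)=h_0\big(2-(t/t_1)^{\gamma/2}\big)$. Let $f$ solve

$$f''=chf,\qquad f(0)=0,\qquad f'(0)=1,$$

which is possible because $tc$ is integrable. Then $f\ge t$ and $f'\ge1$. The function $y=f'/f$ satisfies $y'+y^2=ch$, and $y=t^{-1}+O(t^{\gamma-1})$ as $t\to0$ for fixed $N$. On $(0,t_1]$ we have

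$$\max\big(t^{-1},\sqrt{ch_0}\big)\le y\le t^{-1}+\sqrt{2ch_0}. \tag{7.11}$$

Indeed $y\ge1/t$ by convexity of $f$. The other two bounds are a subsolution and a supersolution of the equation for $y$, and they hold near $0$.

By (7.9), $X/f$ is continuous on $[0,t_1]$ and equals $\|g_0\|_*$ at $0$. Let $[0,t_2]$ be the largest subinterval of $[0,t_1]$ on which

$$(X/f)(t)\ge\tfrac12(X/f)(s)\quad\text{for all }s\le t. \tag{7.12}$$

Then $t_2>0$. We shall prove that $t_2=t_1$. Until the last step, we work on $(0,t_2]$.

*Step 4. Consequences of (7.12).* We have $X\ge\frac t2\|g_0\|_*$, hence $\|g_0\|_*\le2yX$.

By the bound in $K^k$ and Lemma 4.2(1), the parts of $r$ and $q$ with $\langle\xi\rangle>R$ are bounded in $H^3$ by $C\tau$ and $Ct\tau$ respectively. Since $\tau\le\varepsilon\le CN^{-1}\|g_0\|_*$, we get for large $N$

$$\|\Lambda^sq\|_*\le2R^sX,\qquad0\le s\le2. \tag{7.13}$$

Moreover $\int_0^tcf\le f'/h_0$, so (7.12) gives $\int_0^tcX\le2yX/h_0$. By (7.6) and (7.8),

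$$\|r\|_{H^{\sigma/2}}\le CN^{-\lambda}yX .$$

Splitting $r$ at $\langle\xi\rangle=R$, we find

$$\|r\|_{H^{2-\sigma/2}}+R^{-1}\|r\|_{H^{3-\sigma/2}}\le CL^\lambda yX .$$

Therefore (7.4) gives

$$\|\Psi\|_*\le C\,\Xi\,yX. \tag{7.14}$$

*Step 5. An energy that stays negative.* Let $\pi=g-yq$. Then (7.3) becomes

$$\mathcal Dq=yq+\pi,\qquad\mathcal D\pi=-y\pi+c(\mathcal M-h)q+\Psi. \tag{7.15}$$

Define

$$\mathcal E=c^{-1}\|\pi\|_*^2-((\mathcal M-h)q,q).$$

By (7.9), $\|\pi\|_*=O(t^\beta)$ as $t\to0$, so that $c^{-1}\|\pi\|_*^2=o(t^2)$. Then (7.7) shows that $\mathcal E<0$ near $0$.

We differentiate $\mathcal E$ using (7.5), (7.13), (7.15) and the bound $\|\partial_t|w|^2\|_\infty\le Ct^{\beta-1}$, which follows from (4.3). The terms $((\mathcal M-h)q,\pi)$ cancel, and

$$\begin{aligned}\partial_t\mathcal E-2y\mathcal E\le{}&\Big(\frac{2-\gamma}t+Ct^{\beta-1}-4y\Big)\frac{\|\pi\|_*^2}c+\frac2c\|\Psi\|_*\|\pi\|_*\\ &+\Big(h'+\frac{2R^4}{tc}+Ct^{\beta-1}R^\lambda\Big)X^2 .\end{aligned}$$

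For large $N$ the first bracket is at most $-y$. The first line on the right is then at most $\|\Psi\|_*^2/(cy)$. By (7.14),

$$\partial_t\mathcal E-2y\mathcal E\le\frac{h_0X^2}t\Big\{-\frac\gamma2\Big(\frac t{t_1}\Big)^{\gamma/2}+\frac{2R^4}{ch_0}+CL^2t^\beta+C\,\frac{t\,\Xi^2y}{ch_0}\Big\}.$$

The second term in braces equals $\frac\gamma4(t/t_1)^{2-\gamma}$. For the last term we use (7.11), $h_0\ge1$ and $R^2\le\sqrt{ch_0}$, obtaining

$$\frac{t^{2\beta-1}y}{ch_0}\le Ct^{2\beta-\gamma},\qquad\frac{tR^2y}{ch_0}\le\frac1{\sqrt{ch_0}}+\sqrt2\,t .$$

Both quantities are at most $Ct^{\gamma/2}$, since $\beta\ge3\gamma/4$. The expression in braces is thus at most

$$\big(-\tfrac\gamma4+CL^4t_1^{\gamma/2}\big)(t/t_1)^{\gamma/2},$$

which is negative by (7.10). So $f^{-2}\mathcal E$ is nonincreasing, and $\mathcal E\le0$ on $(0,t_2]$.

*Step 6. Growth.* From $\mathcal E\le0$, (7.11) and (7.13) we get

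$$\|\pi\|_*^2\le c((\mathcal M-h)q,q)\le CcR^\lambda X^2\le CL^2y^2X^2. \tag{7.16}$$

Let $b=(\pi,q)/X^2$. By (7.5) and (7.14)–(7.16),

$$\frac{X'}X=y+b+O(t^{\beta-1}),\qquad\partial_t(\pi,q)\ge2\|\pi\|_*^2-C\,\Xi\,yX^2 .$$

Since $|b|\le\|\pi\|_*/X\le CLy$, it follows that $b'\ge-2yb-C\,\Xi\,y$, that is,

$$(f^2b)'\ge-C\,\Xi\,yf^2 .$$

Now $f^2b\to0$ as $t\to0$, the function $t\Xi$ is increasing, and $yf^2/t\le(f^2/t)'$. Integration therefore gives $b\ge-C\Xi$. Consequently

$$\partial_t\log(X/f)\ge-C\Xi .$$

By (7.10), inequality (7.12) holds on $[0,t_2]$ with $3/4$ in place of $1/2$. Hence $t_2=t_1$.

We conclude that $\frac12\|g_0\|_*f(t_1)\le X(t_1)\le Ct_1$. On the other hand, integrating the lower bound in (7.11) over $[t_1/2,t_1]$ gives

$$f(t_1)\ge\tfrac12t_1\exp\big(\tfrac12h_0^{1/2}t_1^{\gamma/2}\big).$$

By the definitions of $h_0$ and $t_1$,

$$\tfrac12h_0^{1/2}t_1^{\gamma/2}=c_*a_0^{2/(2-\gamma)}L^{-2\gamma/(2-\gamma)}N^{\nu_*}.$$

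Since $\varepsilon\le\|g_0\|_*$ for large $N$, and $2\gamma/(2-\gamma)\le2$, this proves (7.2). ∎

## 8. Asymptotics and wave operators for $u$

We return to the original time variable. Given $u_+$, let $\phi$ be defined by (4.1) with $P_0=|\widehat u_+|^2$.

**Definition 8.1.** A solution $u\in C([T,\infty);L^2)$ of (1.1) *has the asymptotic state $u_+$ in the class $K$* if

$$\tilde u(t)=e^{i\phi(1/t)}D(t)^*M(t)^*u(t)$$

is bounded in $K$ and tends to $\widehat u_+$ in $L^2$ as $t\to\infty$.

By (2.1), this is Definition 4.1 for $w(1/t)=\overline{\tilde u(t)}$. It is weaker than the asymptotic estimate (7.23) of [3].

**Proposition 8.1.** *Let $n\ge1$, $0<\gamma\le1$, $0<\mu\le n$, $\lambda>0$ and $0\le\nu<1$. Assume that $\kappa=1$ or that $\nu\ge\nu_*$. Let $k\ge k_0$ and $\widehat u_+\in K^{k+m}_{\rho,\nu}$. Let $\rho_0$ be given by (5.2), with $A>0$ and $A\ge2\|\widehat u_+\|_\infty$, and let $\rho_0<\rho'<\rho-\rho_0$. Then the following holds.*

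(1) *On some interval $[T,\infty)$, equation (1.1) has a unique solution $u=\Omega u_+$ with asymptotic state $u_+$ in the class $K^k_{\rho',\nu}$.*

(2) *For $t\ge T$ and $2\le r\le\infty$,*

$$\|\tilde u(t)-\widehat u_+\|_{K^k_{\rho',\nu}}\le Ct^{-\delta},$$

$$\big\|u(t)-e^{-i\phi(1/t,\,x/t)}M(t)D(t)\widehat u_+\big\|_{L^r}\le Ct^{-n/2+n/r-\delta}.$$

(3) *The wave operator $\Omega$ is injective. For fixed $A$ and $\widehat u_+$ in a bounded set of $K^{k+m}_{\rho,\nu}$, the constants $T$ and $C$ are uniform. On such sets, $\widehat u_+\mapsto\tilde u$ is continuous into $L^\infty([T,\infty);K^{k'}_{\rho',\nu})$ for every $k'<k$.*

*In particular, if $\kappa=1$ or $\lambda\le2\gamma$, these statements hold for all $\widehat u_+\in H^{k+m}$, in the class $H^k$.*

**Proof.** Part (1) and the first estimate in Part (2) restate Proposition 6.1. The second estimate follows from the Sobolev embedding and the scaling of $D(t)$. Continuity follows from Lemma 6.1 and uniqueness. For injectivity, note that $u$ determines $|\widehat u_+|=\lim|D^*M^*u|$, hence $\phi$, hence $\widehat u_+$. ∎

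**Proposition 8.2.** *Let $\kappa=-1$ and $\lambda>2\gamma$, and let $\rho>0$ and $k_+\ge0$. For $0\le\nu<\nu_*$, set $\alpha_\nu=\min(\alpha,(\nu_*-\nu)/4)$. Given a class $K'$, denote by $\mathcal S(K')$ the set of $\widehat u_+\in K^{k_+}_{\rho,\nu}$ for which some solution of (1.1) has the asymptotic state $u_+$ in the class $K'$.*

(1) *If $0<\nu<\nu_*$, the union of the sets $\mathcal S(K^k_{\rho',\nu})$ over all $k$ and all $\rho'>0$ is meagre in $K^{k_+}_{\rho,\nu}$. The same holds with $K^k_{\rho',\nu'}$ in place of $K^k_{\rho',\nu}$ whenever $\nu/(1+\alpha_\nu)<\nu'\le\nu$.*

(2) *If $\nu=0$ and $k_0\le k\le k_+<(1+\alpha_0)(k-m)$, then $\mathcal S(H^k)$ is meagre in $H^{k_+}$.*

(3) *If $\nu=\nu_*$, then for every $k$ the set $\mathcal S(K^k_{\rho/2,\nu})$ is meagre in the open set where $\rho<c_*4^{-2/\nu}\|\widehat u_+\|_\infty^{2/(2-\gamma)}$.*

**Proof.** When $\nu>0$, decreasing the radius allows us to take $k=k_0$. In Part (1) it then suffices to treat countably many radii $\rho'$. In Part (3) we work with $\rho'=\rho/3$. In Parts (2) and (3) we set $\nu'=\nu$. We argue in terms of $w_+=\overline{\widehat u_+}$.

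For an integer $B\ge1$, let $\mathcal S_B$ be the set of $w_+\in K^{k_+}_{\rho,\nu}$ that have a solution on $(0,1/B]$ bounded by $B$ in $K^k_{\rho',\nu'}$. By Lemma 6.1, $\mathcal S_B$ is closed. It suffices to prove that it has no interior point, in Part (3) within the stated open set.

Suppose that $\mathcal S_B$ contains a ball. We may assume that its centre $a$ is not zero. Choose $\chi$ as in (7.1). In the space $Y^{k_+}$ with parameters $(\rho,\nu)$ we have

$$[\chi\cos Nx_1]_{k_+}\le CN^{k_+}e^{\rho N^\nu}.$$

By (3.1), there is $\varepsilon_0>0$ such that $a\exp(i\varepsilon\chi\cos Nx_1)$ lies in the ball for all $N\ge1$, with $\varepsilon=\varepsilon_0N^{-k_+}e^{-\rho N^\nu}$. Proposition 7.1, applied in $K^k_{\rho',\nu'}$, gives for large $N$

$$\varepsilon_0N^{-k_+}e^{-\rho N^\nu}\le(LN)^{m-k}e^{-\rho'(LN)^{\nu'}}+C\exp\big(-c_*a_0^{2/(2-\gamma)}L^{-2}N^{\nu_*}\big).$$

In Parts (1) and (2) take $L=N^{\alpha_\nu}$, and in Part (3) take $L=4^{1/\nu}$. In each case both terms on the right are negligible compared with the left side as $N\to\infty$. This is a contradiction. ∎

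**Remark 8.1.** Since a meagre set contains no ball, Parts (1) and (2) give counterexamples of arbitrarily small norm. Part (2) excludes the Sobolev statement of Proposition 8.1 with any fixed loss of derivatives, for all large $k$.

At $\nu=\nu_*>0$, Proposition 8.1 applies with $\rho'=\rho/2$ as soon as $\rho$ exceeds a constant times $\|\widehat u_+\|_\infty^{2/(2-\gamma)}$. Together with Part (3), this determines the critical radius up to a factor depending only on $\gamma$ and $\lambda$.

**Remark 8.2.** Two questions are not settled here. We have not tried to minimize the loss $m$. Also, Proposition 8.2 concerns solutions whose regularity is comparable to that of their asymptotic state, as in [2, 3] and in Proposition 8.1. It does not decide whether much rougher solutions with the same asymptotics exist.
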